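\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\def\S{\mathfrak{S}}
\def\D{\mathfrak{D}}
\def\N{\mathbb{N}}
\def\DT{\operatorname{DT}}
\def\dt{\mathsf{dt}}
\def\dia{\diamond}
\def\ba{\mathbf{a}}
\def\bd{\mathbf{d}}

\begin{document}
\title[Parity of descent tops and Dumont permutations]{Parity of descent tops on restricted permutations and the enumeration of Dumont permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dumont permutations of the first kind of length four are $2143$, $3421$ and $4213$. Counting the Dumont permutations that avoid one of them has been open since Burstein's work in 2005. Adapting the approach of Lin, Liu and Yan to parity statistics, we treat all three cases. For $2143$ and $3421$, the number of avoiders of length $2n$ has order $\mu^nn^{-\alpha}$, where $\mu\approx19.6287$ is algebraic and $\alpha\approx5.5017$ is irrational. In particular, this sequence is not P-recursive. For $4213$, the generating function is algebraic and is determined by an explicit system. We also prove an inequality between two vincular pattern distributions conjectured by Burstein and Jones.
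\end{abstract}

\maketitle

\section{Introduction}
Write $\S_n$ for the set of permutations $\pi=\pi_1\cdots\pi_n$ of $\{1,\ldots,n\}$, and $\S_n(\tau)$ for those in which no subsequence has the same relative order as the pattern $\tau$. If $\pi_i>\pi_{i+1}$, then the letter $\pi_i$ is a {\em descent top}. If $\pi_{i-1}<\pi_i$, then it is an {\em ascent top}. Let $\DT(\pi)$ be the set of descent tops. Dumont~\cite{Dum} proved that the sets
$$
\D_{2n}:=\{\pi\in\S_{2n}:\DT(\pi)=\{2,4,\ldots,2n\}\}
$$
are counted by the Genocchi numbers. Their elements are the {\em Dumont permutations of the first kind}. For example, $\D_4=\{2143,3421,4213\}$. Put
$$
d_n(\tau):=|\D_{2n}\cap\S_{2n}(\tau)|.
$$

Mansour~\cite{Man} and Burstein~\cite{Bur} found $d_n(\tau)$ for all patterns of length three. For Dumont permutations of the second kind, the three cases in which the pattern is itself a Dumont permutation of length four were settled in~\cite{Bur,BEM}. For the first kind, Burstein gave only initial values. Burstein and Jones~\cite{BJ} recorded in 2021 that $d_n(\tau)$ was not known for any pattern of length four. This paper addresses the following problem.

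\begin{problem}[Burstein~\cite{Bur}]\label{PB}
Determine $d_n(\tau)$ for $\tau\in\D_4$.
\end{problem}

The problem concerns two parity statistics:
\begin{itemize}
\item $\dt_e(\pi)$, the number of even elements of $\DT(\pi)$;
\item $\dt_o(\pi)$, the number of odd elements of $\DT(\pi)$.
\end{itemize}
Indeed, $\pi\in\S_{2n}$ belongs to $\D_{2n}$ exactly when $(\dt_e,\dt_o)(\pi)=(n,0)$. We therefore also study
$$
G_\tau(t,p,q):=\sum_{n\geq0}t^n\sum_{\pi\in\S_n(\tau)}p^{\dt_e(\pi)}q^{\dt_o(\pi)}.
$$
Our plan comes from Lin, Liu and Yan~\cite{LLY}, who counted $321$-avoiding permutations by even and odd left peaks. They first follow the whole set of left peaks through the Foata--Zeilberger encoding, and then split a decomposition into parity classes to get a closed system of equations. We do the same for descent tops. With patterns of length four, the encoding must also remember which of its slots may still be used.

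The most recent progress on Problem~\ref{PB} shows that two of its three sequences agree, without determining them. This had been conjectured in~\cite{BJ} and, in refined form, in~\cite{Bur2}.

\begin{theorem}[Dong, Liu and Zhao~\cite{DLZ}; Zhang and Zhao~\cite{ZZ}]
The statistic $\DT$ is equidistributed over $\S_n(2143)$ and $\S_n(3421)$. Hence $d_n(2143)=d_n(3421)$.
\end{theorem}

Burstein and Jones also compared two vincular statistics on these classes, namely
\begin{align*}
(2\underline{31})\pi&:=|\{(i,j):i<j,\ \pi_{j+1}<\pi_i<\pi_j\}|,\\
(\underline{13}2)\pi&:=|\{(i,j):i+1<j,\ \pi_i<\pi_j<\pi_{i+1}\}|.
\end{align*}
Let $a_{n,k}$ count the $2143$-avoiders in $\D_{2n}$ with $(2\underline{31})\pi=k$, and let $b_{n,k}$ count the $3421$-avoiders in $\D_{2n}$ with $(\underline{13}2)\pi=k$. Our first result proves the inequality between partial sums conjectured in~\cite[Sec.~5.1]{BJ}.

\begin{theorem}\label{thm:dom}
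There is a bijection $\Phi:\S_n(2143)\to\S_n(3421)$ that preserves $\DT$ and satisfies $(2\underline{31})\pi\leq(\underline{13}2)\Phi(\pi)$. Consequently, for all $n\geq1$ and $m\geq0$,
$$
\sum_{k=0}^ma_{n,k}\geq\sum_{k=0}^mb_{n,k}.
$$
\end{theorem}

The map $\Phi$ also preserves ascent tops, as does the bijection in~\cite{ZZ}, and the two may well coincide. Only the inequality is claimed as new here.

The next two theorems are our answer to Problem~\ref{PB}. Let $u\approx0.376086$ be the unique real root of
\begin{equation}\label{cubic}
2u^3+u^2+2u-1=0,
\end{equation}
and set
$$
\mu:=\frac{(1+u)^2(1+u^2)}{2u^2(1-u)^2},\qquad
\theta:=\arccos\Big((2+u)\sqrt{\tfrac{1-u}{6}}\Big),\qquad
\alpha:=1+\frac{\pi}{\theta}.
$$
Numerically, $\mu\approx19.6287$ and $\alpha\approx5.5017$.

\begin{theorem}\label{thm:asy}
Let $\tau\in\{2143,3421,1243,3412\}$.
\begin{itemize}
\item[(i)] There are constants $c_1,c_2>0$ such that, for all $n\geq1$,
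$$c_1\,\mu^nn^{-\alpha}\leq d_n(\tau)\leq c_2\,\mu^nn^{-\alpha}.$$
\item[(ii)] The number $\alpha$ is irrational, and $d_n(\tau)$ satisfies no nontrivial linear recurrence with polynomial coefficients. Consequently, $G_\tau$ is not D-finite.
\end{itemize}
\end{theorem}

Part (ii) rules out, for instance, formulas by binomial sums. It contrasts with the numbers $|\S_n(2143)|=|\S_n(1234)|$, which are P-recursive~\cite{Ges,West}. The exact values of $d_n(2143)$ can still be computed in polynomial time, as numbers of walks in the quarter plane (Lemma~\ref{lem:code}). For $n\geq1$ they begin $1,2,7,36,239,1892$.

The third pattern behaves differently. For a series $F$ in $y$, write $\Delta F:=(F-F|_{y=0})/y$.

\begin{theorem}\label{thm:alg}
The series $G_{4213}(t,p,q)$ and $B(x):=\sum_{n\geq0}d_n(4213)x^n$ are algebraic. Moreover,
$$
B(x)=\frac1{1-xm_0}=1+x+2x^2+6x^3+25x^4+135x^5+878x^6+\cdots,
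$$
where $m_0=m|_{y=0}$ and $(m,J,F)$ is the unique solution in $\mathbb{Z}[y][[x]]^3$ of
\begin{equation}\label{sys}
\begin{cases}
m=1+(1+y)JF,\\
J=xm+x(1+y)(\Delta m+ymF\Delta J),\\
F=1+yJF+x(1+y)(1-xm_0)\,mF^2.
\end{cases}
\end{equation}
\end{theorem}

Section~\ref{sec:bij} constructs the encodings and proves Theorem~\ref{thm:dom}. Section~\ref{sec:gf} uses them to prove Theorems~\ref{thm:asy} and~\ref{thm:alg}.

\section{Bijections}\label{sec:bij}
We use the slot construction of Fran\c{c}on--Viennot and Foata--Zeilberger~\cite{FV,FZ}, also known as the insertion encoding~\cite{ALR}, with the letters inserted in decreasing order. For $\pi\in\S_n$ and $0\leq v\leq n$, let $\pi^{>v}$ be the word obtained by replacing each maximal factor of letters $\leq v$ with a {\em slot} $\dia$. Then $\pi^{>v-1}$ arises from $\pi^{>v}$ by a substitution
\begin{equation}\label{step}
\dia\ \longmapsto\ \dia^Lv\,\dia^R,\qquad L,R\in\{0,1\},
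\end{equation}
in one of its slots. Conversely, a sequence of substitutions for $v=n,\ldots,1$ that starts from $\dia$ and ends without slots comes from exactly one permutation. Note that
$$
R=1\iff v\text{ is a descent top},\qquad L=1\iff v\text{ is an ascent top}.
$$
In describing a substitution, we call the other slots already present {\em old}.

\subsection{A bijection from $2143$- and $3421$-avoiding permutations to walks}
From a point $(f,b)\in\N^2$ we allow two kinds of {\em moves}:
\begin{itemize}
\item[(F)] $(j,L,R)$ with $1\leq j\leq f$ and $L,R\in\{0,1\}$, leading to $(j-1+L+R,\ b+f-j)$;
\item[(B)] $(*,L,0)$ with $L\in\{0,1\}$, allowed when $b\geq1$, leading to $(f,\ b-1+L)$.
\end{itemize}
A {\em code} of length $n$ is a sequence of $n$ moves from $(1,0)$ to $(0,0)$. We assign its moves to the letters $n,n-1,\ldots,1$ in this order.

\begin{lemma}\label{lem:code}
For $\tau\in\{2143,3421\}$ and $n\geq1$, there is a bijection $\kappa_\tau$ from $\S_n(\tau)$ to the codes of length $n$ under which each letter has the same pair $(L,R)$ as its move.
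\end{lemma}

\begin{proof}
For $\tau=2143$, call a slot {\em bound} if two letters to its right are in decreasing order. For $\tau=3421$, call it bound if two letters to its left are in increasing order. The other slots are {\em free}. The free slots form a final segment of the list of slots for $2143$, and an initial segment for $3421$. Number them $1,2,\ldots$ from the right in the first case and from the left in the second.

Consider the insertion of $v$ into a slot $s$. The letter $v$ will be the ``$2$'' of an occurrence of $2143$ exactly when, after the insertion, some slot to the right of $v$ is followed by a decreasing pair of letters. It will be the ``$2$'' of an occurrence of $3421$ exactly when $s$ is bound and some slot remains to the right of $v$. In both cases this says that $s$ is bound and that either $R=1$ or another bound slot lies to its right. So $\pi$ avoids $\tau$ if and only if every substitution uses a free slot, or uses the rightmost bound slot with $R=0$.

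It remains to follow the numbers $f$ and $b$ of free and bound slots. For $2143$, the new decreasing pairs consist of $v$ and a letter to its left. Since any two slots are separated by a letter, all old slots to the left of $s$ become bound. The other old slots keep their status, and the new slots inherit the status of $s$. For $3421$, the new increasing pairs consist of $v$ and a letter to its right, so the same statement holds with left and right exchanged. Thus using the $j$-th free slot is the move (F), and using the rightmost bound slot is the move (B).
\end{proof}

\subsection{The bijection $\Phi:\S_n(2143)\to\S_n(3421)$}
Define $\Phi:=\kappa_{3421}^{-1}\circ\kappa_{2143}$. For example, $\pi=356421$ is built as
$$
\dia\to\dia6\dia\to\dia56\dia\to\dia564\dia\to3564\dia\to35642\dia\to356421,
$$
and its code is $(1,1,1),(2,1,0),(1,0,1),(*,0,0),(1,0,1),(1,0,0)$. Under the rules for $3421$, this code gives
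$$
\dia\to\dia6\dia\to\dia6{\dia}5\to4{\dia}6{\dia}5\to4{\dia}635\to42{\dia}635\to421635=\Phi(\pi).
$$

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dom}}]
By Lemma~\ref{lem:code}, $\Phi$ is a bijection that preserves $\DT$. Fix a letter $v$ of any permutation. The descents to the right of $v$ that go from above $v$ to below $v$ correspond to the old slots to the right of $v$. These slots therefore count the occurrences of $2\underline{31}$ in which $v$ is the ``$2$''. Likewise, the old slots to the left of $v$ count the occurrences of $\underline{13}2$ in which $v$ is the ``$2$''.

Suppose the move of $v$ starts at $(f,b)$. A move (F) contributes $j-1$ to both $(2\underline{31})\pi$ and $(\underline{13}2)\Phi(\pi)$. A move (B) contributes $f$ to the first and $f+b-1\geq f$ to the second. Summing over $v$ proves the inequality. Restricting $\Phi$ to Dumont permutations gives the statement about partial sums.
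\end{proof}

\subsection{A bijection from $4213$-avoiding permutations to histories}\label{sec:hist}
For $4213$ we erase the initial slot of $\pi^{>v}$ whenever the word begins with one. The letters inserted into that slot are the left-to-right maxima of $\pi$. The construction now starts from the empty word and has two kinds of steps:
\begin{itemize}
\item {\em prepend} $v\,\dia^R$ to the word, where $R\in\{0,1\}$;
\item perform a substitution~\eqref{step}.
\end{itemize}
Each new letter is smaller than all earlier ones, and it is a descent top if and only if $R=1$. A sequence of steps is a {\em history}. Histories of length $n$ that end without slots are in bijection with $\S_n$.

The {\em leader} of a slot is the largest letter to its left. A letter {\em covers} a slot if it lies to the right of the slot and is smaller than its leader. A slot is
\begin{itemize}
\item {\em open} if no letter covers it;
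\item {\em closed} if another slot lies between it and some letter covering it;
\item {\em half-open} otherwise.
\end{itemize}
A step is {\em legal} if it prepends, or uses an open slot, or uses a half-open slot with $R=0$. For instance, the slot of $4{\dia}635$ is half-open, so inserting $2\dia$ there is illegal. A {\em pile} is a possibly empty run of consecutive slots whose last member is half-open and whose other members are closed.

\begin{lemma}\label{lem:hist}
A permutation avoids $4213$ if and only if all steps of its history are legal. Legal steps act on the types of slots as follows.
\begin{itemize}
\item[(a)] Prepending changes no type, and the slot it creates, if any, is open.
\item[(b)] After a substitution by $v$, the old slots to the right of $v$ keep their types, a new slot immediately to the right of $v$ is open, and all slots to the left of $v$ form one pile.
\end{itemize}
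\end{lemma}

\begin{proof}
A prepended letter is never the ``$2$'' of an occurrence of $4213$. Suppose $v$ is inserted into a slot $s$. If $v$ is the ``$2$'' of an occurrence, then the leader of $s$ can serve as the ``$4$''. Hence such an occurrence exists exactly when, after the insertion, a slot lies between $v$ and a letter that covered $s$. This is the definition of an illegal step.

No step changes the leader of an existing slot. A prepended slot has leader $v$, which is smaller than every other letter. This gives (a).

For (b), the type of a slot depends only on its leader and on what lies to its right. This proves the first claim. It also proves the second, since $R=1$ forces $s$ to be open. Every slot to the left of $v$ is covered by $v$, so all of them except the last, say $s'$, are closed. Suppose $s'$ were closed too. Then some letter $c$ covering $s'$ would lie beyond a slot to the right of $v$. The leader of $s$ is at least that of $s'$, so $c$ covered $s$. The step was then illegal, a contradiction.
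\end{proof}

\section{Generating functions}\label{sec:gf}
\subsection{Generating function for $(\dt_e,\dt_o)$ over $\S_n(2143)$ and its relatives}
We compare codes with a random walk and then apply the method of Bostan, Raschel and Salvy~\cite{BRS}. This method was used for strong-Baxter permutations in~\cite{BGRR}. We need two known results.

\begin{theorem}[Denisov and Wachtel~{\cite[Theorem~6 and Sec.~1.5]{DW}}]\label{thm:DW}
Consider a random walk on $\mathbb{Z}^2$ with independent, identically distributed increments that have mean zero and moments of all orders. Assume that each of $(0,0)$, $(\pm1,0)$, $(0,\pm1)$ has positive probability, and let $r$ be the correlation coefficient of the two coordinates. Let $P=(N,N)$ with $N$ fixed and large enough. Then the probability that the walk from $P$ stays in $\N^2$ up to time $n$ and is at $P$ at time $n$ is asymptotic to $Cn^{-1-\pi/\arccos(-r)}$, with $C>0$.
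\end{theorem}

\begin{theorem}[Andr\'e, Chudnovsky, Katz; see~\cite{And,BRS}]\label{thm:ACK}
If a D-finite power series has integer coefficients and positive radius of convergence, then its linear differential equation of minimal order has only regular singularities, and all their exponents are rational.
\end{theorem}

By Lemma~\ref{lem:code}, $d_n(2143)=d_n(3421)$ counts the codes of length $2n$ in which $R=1$ for even letters and $R=0$ for odd letters. Reversal takes $3421$ to $1243$, takes $2143$ to $3412$, and turns ascent tops into descent tops. So $d_n(1243)=d_n(3412)$ counts the codes in which the same condition is imposed on $L$. We refer to these as Case~R and Case~L, and write $d_n$ for the count in either case.

With $k=f-j$, a move (F) has increment $(L+R-1-k,\,k)$. A move (B) has increment $(0,L-1)$. A {\em double move} is a move for an even letter followed by a move for an odd letter, where we let $k$ range over all of $\N$ and ignore the conditions $j\geq1$ and $b\geq1$. Weight an increment $(i,i')$ by $x^iy^{i'}$, and put $z=y/x$ and $w=z(2-z)$. The generating functions of double moves in the two cases are
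\begin{align}
S_R&=\frac{1+x}{1-z}\Big(\frac{1+1/x}{1-z}+1+\frac1y\Big)=\frac{(1+x)(1+wx)}{xz(1-z)^2},\label{SR}\\
S_L&=\Big(\frac{1+x}{1-z}+1\Big)\Big(\frac{1+1/x}{1-z}+\frac1y\Big)=\frac{(2-z+x)(1+zx)}{xz(1-z)^2}.\label{SL}
\end{align}
Fix $P\in\N^2$. Let $e_n$ be the number of sequences of $n$ double moves from $P$ to $P$ that lie in $\N^2$ after every double move.

\begin{lemma}\label{lem:sand}
In both cases, each of $(0,0)$, $(\pm1,0)$, $(0,\pm1)$ is the increment of a double move. There are constants $n_1,n_2$ such that $e_n\leq d_{n+n_1}$ and $d_n\leq e_{n+n_2}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Moves (F) with $k=0$ give the increments $(0,0)$ and $(1,0)$ for an even letter, and $(0,0)$ and $(-1,0)$ for an odd letter. An odd letter also has the increment $(-1,1)$, from $k=1$, and the increment $(0,-1)$, from (B). Combining these gives the five vectors, with $(0,1)=(1,0)+(-1,1)$. These five double moves obey the rules (F) and (B) whenever they start at a point of $\N^2$ with $f\geq1$ and end in $\N^2$.

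Extending a code by fixed paths from $P$ to $(1,0)$ and from $(0,0)$ to $P$ proves the second inequality.

For the first, note that a move (F) is allowed if it ends at a point with $f\geq2$, and a move (B) is allowed if it starts at a point with $b\geq1$. A single move raises $f$ by at most one and lowers $b$ by at most one. Hence every double move between points of $(3,3)+\N^2$ is allowed. Translate a walk counted by $e_n$ by $(3,3)$. Then attach fixed allowed paths from $(1,0)$ to its start and from its end to $(0,0)$. This is an injection into the codes counted by $d_{n+n_1}$.
\end{proof}

\begin{lemma}\label{lem:tilt}
In both cases there are $x,y>0$ with $y<x$ at which the series~\eqref{SR} or~\eqref{SL} equals $\mu$ and has zero gradient. Choose a double move with probability equal to its weight at this point divided by $\mu$. Then its increment has mean zero and correlation coefficient $-\cos\theta$.
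\end{lemma}

\begin{proof}
The mean and the covariance matrix are the gradient and the Hessian of $\log S_R$, or $\log S_L$, in the variables $(\log x,\log y)$. We first work in the variables $(\xi,\zeta)=(\log x,\log z)$. With $\ell:=\partial_\zeta\log w=2(1-z)/(2-z)$,
$$
\partial_\xi\log S_R=\frac{x}{1+x}+\frac{wx}{1+wx}-1,\qquad
\partial_\zeta\log S_R=\frac{wx}{1+wx}\,\ell-1+\frac{2z}{1-z}.
$$
Take $x=(1+u^2)/(2u)$ and $z=2u^2/(1+u^2)<1$. Then $wx=1/x$ and $\ell=1-u^2$, and $S_R=\mu$. The first derivative vanishes. The second equals $(2u^3+u^2+2u-1)/(1-u^2)$, which vanishes by~\eqref{cubic}.

Let $A=x/(1+x)^2=2u(1+u^2)/(1+u)^4$. At this point, $\partial_\xi^2\log S_R=2A$ and $\partial_\xi\partial_\zeta\log S_R=A(1-u^2)$, while
\begin{align*}
\partial_\zeta^2\log S_R&=A\ell^2-\frac{wx}{1+wx}\cdot\frac{2z}{(2-z)^2}+\frac{2z}{(1-z)^2}\\
&=A(1+u)^2\Big(1-2u+\frac{2u}{(1-u)^2}\Big)=3A(1+u).
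\end{align*}
The last equality uses~\eqref{cubic}. So the Hessian form is $A\cdot Q$, where
$$
Q(\xi,\zeta)=2\xi^2+2(1-u^2)\xi\zeta+3(1+u)\zeta^2.
$$
To return to $(\xi,\eta)=(\log x,\log y)$, substitute $\zeta=\eta-\xi$. This gives
\begin{equation}\label{hess}
(3+3u+2u^2)\,\xi^2-2(1+u)(2+u)\,\xi\eta+3(1+u)\,\eta^2.
\end{equation}
By~\eqref{cubic}, $3+3u+2u^2=2(1+u)/(1-u)$. The correlation coefficient is therefore $-(2+u)\sqrt{(1-u)/6}=-\cos\theta$.

As a function of $(x,z)$, we have $S_L(x,z)=S_R(x/(2-z),z)$. So $S_L$ has a critical point with the same $z$ and the same value $\mu$. Since $z/(2-z)=u^2$, its Hessian form is $A\cdot Q(\xi+u^2\zeta,\zeta)$. Substituting $\zeta=\eta-\xi$ yields~\eqref{hess} with $\xi$ and $\eta$ interchanged, so the correlation coefficient is unchanged.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:asy}}]
(i) The increments in Lemma~\ref{lem:tilt} have geometrically decaying tails, because $z<1$. Each sequence of $n$ double moves with total increment zero has probability $\mu^{-n}$. Taking $P$ as in Theorem~\ref{thm:DW}, we obtain $e_n\sim C\mu^nn^{-\alpha}$. Lemma~\ref{lem:sand} gives the bounds for large $n$. They extend to all $n\geq1$ because $d_n\geq1$: a code may stay at $(1,0)$ until its last move.

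(ii) The cubic in~\eqref{cubic} has no rational root and is strictly increasing on $\mathbb{R}$. So $\mathbb{Q}(u)$ is a cubic field that is not totally real. By~\eqref{cubic},
$$
\cos2\theta=\frac{(2+u)^2(1-u)}{3}-1=\frac{1+2u-5u^2}{6}.
$$
This number is irrational, so it generates $\mathbb{Q}(u)$ and has a nonreal conjugate. The cosine of a rational multiple of $\pi$ has only real conjugates. Hence $\theta/\pi$ and $\alpha$ are irrational.

Suppose that $E(t)=\sum_nd_nt^n$ is D-finite, and fix an integer $h>\alpha$. By (i), as $t$ increases to $1/\mu$, the derivative $E^{(h)}(t)$ stays between two positive multiples of $(1-\mu t)^{\alpha-h-1}$. By Theorem~\ref{thm:ACK}, $E^{(h)}(t)$ is a finite sum of terms $(1-\mu t)^\beta\log^i(1-\mu t)\,g(t)$ with $\beta\in\mathbb{Q}$, $i\in\N$ and $g$ analytic at $1/\mu$. It is thus asymptotic to a constant times $(1-\mu t)^\beta\log^i(1-\mu t)$ for some rational $\beta$. This forces $\alpha-h-1=\beta$, a contradiction. So $d_n$ is not P-recursive.

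Finally, $E(t^2)$ is the diagonal of $G_\tau(t,p^2,0)$ in $t$ and $p$. Diagonals of D-finite series are D-finite~\cite{Lip}, so $G_\tau$ is not D-finite.
\end{proof}

\subsection{Generating function for $(\dt_e,\dt_o)$ over $\S_n(4213)$}
We first keep track of the whole set $\DT$ and impose parity afterwards. Let $\ba$ and $\bd$ be noncommuting variables, and let $y$ commute with both. The {\em word} of a history records $\bd$ for each step with $R=1$ and $\ba$ for each step with $R=0$. Let $Y$ be the sum of the words of all legal histories, each multiplied by $y$ to the final number of slots. By Lemma~\ref{lem:hist},
\begin{equation}\label{Y0}
Y|_{y=0}=\sum_{n\geq0}\sum_{\pi\in\S_n(4213)}w_nw_{n-1}\cdots w_1,
\end{equation}
where $w_v=\bd$ if $v\in\DT(\pi)$ and $w_v=\ba$ otherwise.

\begin{lemma}\label{lem:nc}
There are series $D$ and $S$, all of whose words begin with $\bd$, such that
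\begin{equation}\label{nc}
\begin{cases}
D=\bd+(1+y)\big(DY\bd+(\Delta D)Y\ba\big),\\
S=(1+y)(D+\Delta S)Y\ba,\\
Y=1+(\ba+S+yD)Y.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Legal histories whose first step creates no slot contribute $\ba Y$. In every other nonempty legal history, the first step creates an open slot $s$. Whenever $s$ is used with $R=1$, we pass the name $s$ to the new slot on the right. When it is used with $R=0$, we say that $s$ {\em dies}.

Define the {\em principal} steps recursively. The first step is principal. A later step is principal if it uses a slot that was already present just after the preceding principal step. By Lemma~\ref{lem:hist}~(b), just after a principal step the slots consist of one pile, followed by $s$ if $s$ is alive. So the next principal step, if any, uses either $s$ or the last slot of this pile.

The nonprincipal steps that follow a principal step act only to the left of these slots. By Lemma~\ref{lem:hist}, they leave the types of these slots unchanged, and they form an arbitrary legal history started from the empty word. They therefore contribute a factor $Y$.

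Let $D$ and $S$ count the histories that end with a principal step, with $s$ alive and dead respectively, where $y$ now marks the size of the pile. Cutting a history after its last principal step gives the third equation. The extra factor $y$ there accounts for $s$.

For the other two equations, cut before the last principal step and after the preceding one. The term $\bd$ is the history consisting of the first step alone. Otherwise there are two cases, and in both the choice of $L$ gives a factor $1+y$.
\begin{itemize}
\item[(1)] The last step uses $s$. All other slots join the new pile. This contributes $(1+y)DY\bd$ to $D$ and $(1+y)DY\ba$ to $S$.
\item[(2)] The last step uses the last slot of the pile. The pile must be nonempty, this slot is removed, $R=0$, and all slots to its left join the new pile. This contributes $(1+y)(\Delta D)Y\ba$ to $D$ and $(1+y)(\Delta S)Y\ba$ to $S$.
\end{itemize}
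Adding these contributions gives~\eqref{nc}.
\end{proof}

We use the following extension to systems of a theorem of Bousquet-M\'elou and Jehanne~\cite{BMJ}.

\begin{theorem}[Notarantonio and Yurkevich~\cite{NY}]\label{thm:NY}
Let $\mathbb{K}$ be a field of characteristic zero, and let $f_i$ and $Q_i$ be polynomials over $\mathbb{K}$. The system
$$
F_i=f_i(y)+t\,Q_i(F_1,\Delta F_1,\ldots,F_k,\Delta F_k,t,y),\qquad1\leq i\leq k,
$$
has a unique solution in $\mathbb{K}[y][[t]]^k$, and each $F_i$ is algebraic over $\mathbb{K}(t,y)$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:alg}}]
We split~\eqref{nc} into parity classes by substituting $2\times2$ matrices. Rows and columns are indexed by $0$ and $1$, the parity of the next letter to be inserted. First take
$$
\ba=t\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\bd=t\begin{pmatrix}0&p\\q&0\end{pmatrix}.
$$
By~\eqref{Y0}, $G_{4213}=(Y_{00}+Y_{10})|_{y=0}$. The right sides of the first two equations of~\eqref{nc} are divisible by $t$. After we substitute them into the third, the twelve entries of $D$, $S$ and $Y$ satisfy a system as in Theorem~\ref{thm:NY}, with $\mathbb{K}=\mathbb{Q}(p,q)$. So they are algebraic. The same then holds for their values at $y=0$, and hence for $G_{4213}$.

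For Dumont permutations, take instead
$$
\ba=t\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad\bd=t\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad x=t^2.
$$
Only the words $(\bd\ba)^n$ have a nonzero $(0,0)$-entry. So $B(x)=Y_{00}|_{y=0}$, and $B$ is algebraic by the same argument.

It remains to derive~\eqref{sys}. The second rows of $D$ and $S$ vanish, since their words begin with $\bd$. The second column of $S$ vanishes, since its words end with $\ba$. Write the first rows of $Y$, $D$ and $S$ as
$$
(F,H),\qquad(J-xm,\ tm),\qquad(T,0).
$$
Here $F,J,m,T$ are series in $x$, because diagonal entries are even in $t$ and the other entries are odd. By the third equation of~\eqref{nc}, the second row of $Y$ is $(tF,1+tH)$. The first row of $DY$ is therefore $(JF,\ JH+tm)$, and that of $(\Delta D)Y$ is $(F\Delta J,\ H\Delta J+t\Delta m)$.

The first row of the third equation now reads
\begin{equation}\label{FH}
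F=1+(T+yJ)F,\qquad H=(T+yJ)H+ytm,
\end{equation}
so $H=ytmF$. The two entries in the first row of the equation for $D$ give the first two equations of~\eqref{sys}. The equation for $S$ gives
$$
T=(1+y)\,t\,(JH+tm+H\Delta T)=x(1+y)\,m\,\big(1+yF(J+\Delta T)\big).
$$
In particular, $T|_{y=0}=xm_0$. By~\eqref{FH},
$$
1+yF(J+\Delta T)=1+F(yJ+T-xm_0)=(1-xm_0)F.
$$
Hence $T=x(1+y)(1-xm_0)mF$, and~\eqref{FH} becomes the third equation of~\eqref{sys}. Setting $y=0$ in~\eqref{FH} gives $B=1/(1-xm_0)$.

Finally, \eqref{sys} determines the coefficient of $x^n$ in $J$, and then in $m$ and $F$, from those of lower order. This proves uniqueness. Iterating gives $m_0=1+x+3x^2+14x^3+84x^4+588x^5+\cdots$, and hence the stated terms of $B$.
\end{proof}

Theorem~\ref{thm:asy} gives the order of growth but not an asymptotic equivalent, and we have not carried out the elimination in~\eqref{sys}. This leaves the following.

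\begin{problem}
Show that $d_n(2143)\,n^{\alpha}\mu^{-n}$ converges, and find the minimal polynomial of $B(x)$.
\end{problem}

\end{document}
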